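\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbf{1}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\id{\mathrm{id}}

\begin{document}

\title[H\"ormander's theorem for reversible noise]{Integration by parts for killed Markov processes: H\"ormander's theorem for reversible noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop an integration by parts calculus for differential equations driven by additive functionals of an arbitrary reversible, or more generally sectorial, killed Markov process. The state space needs no differentiable structure, because we differentiate with respect to the speed of the process. We obtain criteria of Bouleau--Hirsch and Malliavin type, and from them H\"ormander's theorem for this class of noises. For an elliptic diffusion with measurable coefficients, killed on leaving any open subset of $\R^N$, the occupation times of any Borel partition and the local times on disjoint hypersurfaces have a joint density wherever they are all positive. Under a corkscrew condition this density is smooth, and integration by parts formulas of all orders hold. Without such a condition it may be unbounded.
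\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Markov process with lifetime $\zeta$, and consider the equation
\begin{equation}\label{eq:Z}
Z_t=z_0+\sum_{i=0}^k\int_0^tF_i(Z_s)\,dA^i_s,\qquad z_0\in\R^d.
\end{equation}
Here the $F_i$ are smooth vector fields, $A^0_t=t\wedge\zeta$, and $A^1,\dots,A^k$ are continuous additive functionals of $X$. Thus $A^i$ may be a local time, or $\int_0^\cdot V_i(X_s)ds$ with $V_i$ merely measurable. Equation \eqref{eq:Z} covers differential equations with coloured or switching noise. With constant $F_i$ it covers exit, occupation and local times. Our purpose is to determine when $Z_\zeta$ has a density, and to prove integration by parts (IBP) formulas
\begin{equation}\label{eq:goal}
\E[\partial^\alpha u(Z_\zeta)]=\E[u(Z_\zeta)H_\alpha],
\end{equation}
together with their analogues at a fixed time.

Frikha, Kohatsu-Higa and Li \cite{FKL} proved IBP formulas for a killed one-dimensional diffusion. They raised the question of formulas for the exit time, local time, running maximum and occupation time of a multidimensional diffusion, and later treated one-dimensional exit times \cite{FKL2}. Densities of occupation and local times have been studied for one-dimensional diffusions by Davydov and Sun \cite{DS}, Watanabe, Yano and Yano \cite{WYY} and Frikha and Li \cite{FL}, and for Markov chains by Brydges, van der Hofstad and K\"onig \cite{BHK}. Bismut \cite{Bis} developed a calculus for equations driven by the local time of a smooth boundary. Kohatsu-Higa and Tanaka \cite{KT} treated time integrals of a diffusion with measurable drift. These works use the special structure of the process, or an underlying Brownian motion.

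The same is true of the extensions of H\"ormander's theorem \cite{Hor,Mal,Nor} to other noises. Gaussian rough paths \cite{CF,CHLT} and chaos processes \cite{LNN} are functionals on a Wiener space. For Stratonovich integration against a divergence form diffusion, Chevyrev and Ogrodnik \cite{CO} obtain a density from a sub-Riemannian Sobolev inequality, and Yang \cite{Yang} assumes a smooth diffusion matrix. For switching by a finite chain, Bakhtin and Hurth \cite{BH} and Bena\"im et al.\ \cite{BLMZ} use the jump times. On the analytic side, Zhu \cite{Zhu} proves boundedness and H\"older estimates for kinetic equations with rough coefficients and transport term $b(v)\cdot\nabla_x$.

We show that none of this structure is needed for \eqref{eq:Z}: \emph{reversibility alone provides a Malliavin calculus}. More generally, it suffices that the semigroup of $X$ be holomorphic and quasi-contractive on $L^2(m)$ for some finite measure $m$. The process may live on a fractal or an infinite-dimensional space, may jump, and may be killed on an arbitrary set. Our results are the following.
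\begin{itemize}
\item[(1)] The law of $Z_\zeta$ is absolutely continuous on the event where an explicit random matrix is invertible, and smooth under a small ball estimate (Theorem \ref{th:crit}). No condition is placed on the noise beyond the standing assumption.
\item[(2)] H\"ormander's bracket condition gives a density under a qualitative condition on the path of $A$ (Theorem \ref{th:hor}). If $X$ has a transition density and $A^i=\int V_i(X_s)ds$, it is enough that $(V_1,\dots,V_k)$ lie in any given affine hyperplane only on an $m$-null set. For reversible $X$, a polynomial non-degeneracy condition makes the density $C^\infty$ (Theorem \ref{th:smooth}).
\item[(3)] Formula \eqref{eq:goal} holds to all orders, jointly for the exit, occupation and local times of an elliptic diffusion, in any dimension and any open set (Theorem \ref{th:ell}). This answers the question of \cite{FKL} for three of the four functionals.
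\end{itemize}
To our knowledge, (1) and (2) have no counterpart for general Markov noise, even for a single integral $\int_0^TV(X_s)ds$.

Two ideas come from \cite{FKL}: we work along an independent renewal grid, and we integrate by parts on one step at a time, using the randomness of its length. Differentiation in jump times goes back at least to Carlen and Pardoux \cite{CP}. Its weights blow up with the jump rate, and we replace them by Cauchy's estimate in a complex speed parameter. This is a relative of the parameter trick for parabolic equations \cite{Ang}. The price is that we obtain operator bounds on $L^2(m)$ instead of pathwise weights. The main difficulty is to make such bounds compatible with a localization on the whole path.

Section \ref{sec:prel} sets out the assumptions and the derivative. Section \ref{sec:ingr} contains the two analytic ingredients, from which the density criteria are derived in Section \ref{sec:crit}. H\"ormander's theorem is proved in Section \ref{sec:hor}, and Section \ref{sec:ell} deals with elliptic diffusions. The more technical proofs are collected in the Appendix.

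\subsection*{Notations}
The letters $C,c$ denote positive constants which may change from line to line, and $\theta$ is always a unit vector. The symbol $O(\eta^\infty)$ means $O(\eta^M)$ for every $M$ as $\eta\downarrow0$. We write $\|\cdot\|$ for the norm of the complex space $L^2(m)$, and $\E[\,\cdot\,;B]=\E[\,\cdot\,\I_B]$. The space $C_b^\infty$ consists of the functions which are bounded together with all their derivatives. For vector fields, $[F,H]=DH\,F-DF\,H$ and $\Phi^*H=(D\Phi)^{-1}H\circ\Phi$.

\section{Preliminaries}\label{sec:prel}

\subsection{Assumptions and conventions}
Let $X$ be a right Markov process on a Lusin space $E$, with laws $\P_x$ and shifts $\vartheta_t$. Functions on $E$ vanish at the cemetery, so $P_tu(x)=\E_x[u(X_t)]$ is the killed semigroup. Fix a finite measure $m$ on $E$. We assume the following throughout.

\subsection*{Assumption (H)}
\begin{itemize}
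\item[(i)] $(P_t)$ is a strongly continuous semigroup on $L^2(m)$. For some $\omega\ge0$ and $\beta\in(0,\pi/2)$, its generator $\LL$ satisfies
\begin{equation}\label{eq:sector}
\operatorname{Re}\big(z\langle\LL u,u\rangle\big)\le\omega|z|\,\|u\|^2,\qquad u\in\operatorname{Dom}\LL,\quad|\arg z|<\beta .
\end{equation}
\item[(ii)] Each $A^i$ is a continuous non-decreasing additive functional, constant after $\zeta$. As $t\downarrow0$, $\sup_x\E_x[A^i_t]\to0$ and $\E_m[A^i_t]=O(t)$.
\item[(iii)] $F_0,\dots,F_k\in C_b^\infty(\R^d,\R^d)$.
\end{itemize}

Condition (i) is equivalent to $(P_t)$ having a holomorphic extension to the sector $|\arg z|<\beta$ with $\|P_z\|\le e^{\omega|z|}$; see \cite[Ch.~IX]{Kato}. It holds with $\omega=0$ for every $m$-symmetric process, killed or not.

We speak of the \emph{bounded case} when $A_t=\int_0^tV(X_s)ds$ with $V=(1,V_1,\dots,V_k)$ bounded and measurable. The sign of the $V_i$ is then irrelevant, since we may add constants to them and modify $F_0$ accordingly.

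\smallskip
\emph{Starting laws.} A property holds \emph{from almost every start} if it holds under $\P_x$ for $m$-a.e.\ $x$, and also under every $\P_\nu$ such that the law of $X_t$ on $E$ is absolutely continuous with respect to $m$ for all $t>0$. This includes every $\P_x$ when $X$ has a transition density. In proofs we also start from a finite measure for the pair $(X_0,Z_0)$. We say that $X_0$ has density $\varphi$ if the first marginal is $\varphi m$.

\smallskip
\emph{Terminal variables.} A random variable $G$ with $|G|\le1$ is \emph{terminal} if $G\circ\vartheta_t=G$ on $\{t<\zeta\}$. Examples are $1$ and, for $|g|\le1$, the function $g$ evaluated at the exit point.

\smallskip
\emph{Fixed times.} We say that \eqref{eq:Z} is in \emph{space-time form} if $Z_t=(t\wedge\zeta,Y_t)$. Killing $X$ at an independent exponential time $\mathbf e$ of mean one preserves (H). For $|g|\le1$, the variable $g(X_{\mathbf e})$ is terminal for the new process, and
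\begin{equation}\label{eq:fixed}
\E[g(X_{\mathbf e})u(Z_{\zeta\wedge\mathbf e})]=\int_0^\infty e^{-t}\,\E[g(X_t)u(t,Y_t)]\,dt .
\end{equation}
Let $u$ be bounded and continuous. The integrand is right-continuous on $(0,\infty)$ if $g=\I_E$. This remains true for all $g$ if $X_t$ has a density in $L^2(m)$ for every $t>0$, as one sees by approximating $g$ in $L^2(m)$ by continuous functions. In both cases, a bounded or smooth density for the measure \eqref{eq:fixed} gives one at each fixed $t>0$.

\smallskip
\emph{Enlarged systems.} Set $\Lambda_t=\sum_iA^i_t$. We often adjoin to $Z$ new coordinates, such as derivatives of the flow and integrals along the path, which solve an equation of the form \eqref{eq:Z}. The new vector fields may be unbounded. However, while $\Lambda_t\le T$, the enlarged solution stays in a fixed compact set on which they are smooth. All our estimates are localized in this way, so we tacitly cut the vector fields off to restore (H)(iii).

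\subsection{A derivative with respect to the speed}
Let $\Phi_{s,t}$ be the flow of \eqref{eq:Z}, and let $f:\R^d\to\R^q$ be smooth. On $\{\zeta<\infty\}$ we set
\begin{equation}\label{eq:D}
\D_tf=\sum_i\int_0^tD(f\circ\Phi_{s,\zeta})(Z_s)\,F_i(Z_s)\,dA^i_s,\qquad
\Gamma_f=\int_0^\zeta\D_tf\,(\D_tf)^{\top}d\Lambda_t .
\end{equation}
Thus $\D_tf$ is the derivative of $f(Z_\zeta)$ at $h=0$ when $dA$ is replaced by $(1+h)dA$ on $[0,t]$. We write $\Gamma^T_f$ when $\zeta$ is replaced by a finite $T\le\zeta$. With $J_t=D\Phi_{0,t}(Z_0)$,
\begin{equation}\label{eq:DJ}
\D_tf=Df(Z_\zeta)\,J_\zeta\Upsilon_t,\qquad\Upsilon_t=\sum_i\int_0^tJ_s^{-1}F_i(Z_s)\,dA^i_s .
\end{equation}
The matrix $\Gamma_f$ is invertible if and only if the curve $t\mapsto\D_tf$ lies in no hyperplane.

\section{Two ingredients for the IBP formula}\label{sec:ingr}

\subsection{The idea}
Slowing down the equation for $Z$ has the same effect as speeding up $X$. The second operation is usually singular on path space, but it only multiplies $\LL$ by a constant. That constant can be made complex, and a purely imaginary potential does not affect the resulting bounds, however large it is. This is Lemma \ref{lem:ibp}. Proposition \ref{prop:phase} applies it on the steps of a grid whose mesh is so small that the phase is almost linear on each step.

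\subsection{The one-step IBP lemma}
Fix a probability density $w\in C_c^\infty((1,2))$ and put $w_\eps(t)=\eps^{-1}w(t/\eps)$. For measurable $f_1,\dots,f_l$ bounded by one, let
\begin{equation}\label{eq:I}
I_t=\eps^{-l}\int_{0<s_1<\dots<s_l<t}f_1(X_{s_1})\cdots f_l(X_{s_l})\,ds,
\end{equation}
with $I_t=1$ if $l=0$.

\begin{lem}\label{lem:ibp}
Let $W$ be real, bounded and measurable, and let $B_t=\int_0^tW(X_s)ds$. For every integer $q\ge0$, every $\rho>0$, $\eps\in(0,1]$ and $u\in L^2(m)$,
\[
\Big\|\int w_\eps(t)\,\E_{\cdot}\big[B_t^{\,q}\,e^{\ii\rho B_t}I_t\,u(X_t)\big]dt\Big\|\le C\rho^{-q}\|u\|,
\]
where $C$ depends only on $q,w,\omega,\beta$.
\end{lem}

\begin{proof}
Let $\mathsf N(x)$ be the square matrix of size $l+1$ with $f_1(x),\dots,f_l(x)$ just above the diagonal and zeros elsewhere. On $L^2(m;\mathbb C^{l+1})$ define
\[
\mathcal Q(\rho)=\int w_\eps(t)\exp\big(t(\LL+\eps^{-1}\mathsf N+\ii\rho W)\big)dt .
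\]
By the Feynman--Kac formula and the Dyson expansion in $\mathsf N$, the operator to be estimated is the upper right entry of $\ii^{-q}\mathcal Q^{(q)}(\rho)$.

For real $s$ and $|\arg z|<\beta$, put $\mathcal S_s(z)=\exp(z(\eps\LL+\mathsf N)+\ii\rho\eps sW)$. This is holomorphic in $z$, because its Dyson expansion around $P_{\eps z}$ converges locally uniformly. Since $\ii W$ is skew-adjoint and $\|\mathsf N\|\le1$, \eqref{eq:sector} gives $\|\mathcal S_s(z)\|\le e^{(\omega+1)|z|}$. In $\mathcal Q(\lambda\rho)$ substitute $t=\eps s/\lambda$, and then differentiate at $\lambda=1$. We obtain the IBP identity
\[
\rho^q\mathcal Q^{(q)}(\rho)=\int_1^2\partial_\lambda^q\Big[\lambda^{-1}w(s/\lambda)\,\mathcal S_s(s/\lambda)\Big]_{\lambda=1}ds .
\]
Cauchy's estimate on the disc $|\lambda-1|\le\frac12\sin\beta$ bounds the derivatives of $\mathcal S_s(s/\lambda)$ at $\lambda=1$ in terms of $q,\omega,\beta$ only.
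\end{proof}

\subsection{The non-stationary phase estimate}

\begin{prop}\label{prop:phase}
Let $a,S\in C^\infty(\R^d,\R)$ and $\psi\in C_c^\infty(\R)$, and let $G$ be terminal. Put $\Pi=G\,\psi(\Lambda_\zeta)\,a(Z_\zeta)\I_{\{\zeta<\infty\}}$. Suppose that $X_0$ has density $\varphi\in L^2(m)$ and that $Z_0$ lies in a fixed bounded set. Then, for every $M$ and all $R\ge1$,
\begin{equation}\label{eq:phase}
\big|\E[\Pi\,e^{\ii RS(Z_\zeta)}]\big|\le C\|\varphi\|R^{-M}+\E\Big[|\Pi|\,;\ \sup_t|\D_tS|\le R^{-1/7}\Big].
\end{equation}
The constant does not depend on $G$ or on the initial law. It is uniform when $S$ ranges over a bounded subset of $C^\infty(\R^d)$.
\end{prop}

\begin{proof}
We treat here the \emph{normalized case}
\[
A^i_t=\int_0^tV_i(X_s)ds,\qquad V_i\ge0,\qquad\sum_iV_i=1,
\]
where $V_0$ need not equal $1$. The constant will depend on $X$ and $V$ only through $\omega$, $\beta$ and an upper bound for $m(E)$. Appendix \ref{app:red} deduces the general case.

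Write $F(x,z)=\sum_iV_i(x)F_i(z)$, and let $\psi$ vanish on $[T,\infty)$. We adjoin $\Lambda_t=t\wedge\zeta$ to $Z$, absorb $\psi$ into $a$, and cut off so that $a,S\in C_b^\infty$. The initial measure has mass at most $m(E)^{1/2}\|\varphi\|$, so we may assume that $R$ is large. Put
\[
\eta=R^{-1/6},\qquad\eps=\eta^4,\qquad\text{so that}\quad R\eps^2=(R\eps)^{-1}=\eta^2 .
\]

\emph{Step 1: The renewal grid.} Let $0=t_0<t_1<\cdots$ have independent gaps of density $w_\eps$, independent of $(X,Z_0)$. Let $n=\lceil T/\eps\rceil$. Then $T\le t_n\le2T+2$ and $\Pi=G\I_{\{\zeta\le t_n\}}a(Z_{t_n})$. For $1\le j\le n$ define
\[
S_j=S\circ\Phi_{t_j,t_n},\qquad h_j=\I_{\{t_j<\zeta\}}\,\eps^{-1}\big(S_j\circ\Phi_{t_{j-1},t_j}-S_j\big),\qquad H_j=h_j(Z_{t_{j-1}}).
\]
The map $\Phi_{t_{j-1},t_j}-\id$ is $O(\eps)$ together with all its derivatives. Hence $S_j$ and $h_j$ are bounded in $C_b^\infty$, uniformly in all parameters. If $t_j<\zeta\le t_n$, Taylor's formula gives $\D_{t_j}S-\D_{t_{j-1}}S=\eps H_j+O(\eps^2)$. A partial step contributes $O(\eps)$. Therefore
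\begin{equation}\label{eq:DH}
\sup_t|\D_tS|\le\eps\sum_{j=1}^n|H_j|+C\eps\qquad\text{on }\{\zeta\le t_n\}.
\end{equation}

\emph{Step 2: Separating the degenerate paths.} Let $K\ge2$ be even, and put
\[
\mu=\eps^{1/K}/\eta,\qquad Q_j=\sum_{l=j}^n(\mu H_l)^K,\qquad Q_{n+1}=0 .
\]
We use the decomposition
\begin{equation}\label{eq:tele}
1=e^{-Q_1}+\sum_{j=1}^n\big(1-e^{-(\mu H_j)^K}\big)e^{-Q_{j+1}} .
\end{equation}
If $Q_1>\eta^{-1/7}$, then $e^{-Q_1}=O(\eta^\infty)$. If $Q_1\le\eta^{-1/7}$ and $\Pi\ne0$, then \eqref{eq:DH} and H\"older's inequality give
\[
\sup_t|\D_tS|\le C\eta^{1-1/(7K)}\le\eta^{6/7}=R^{-1/7}.
\]
So the contribution of $e^{-Q_1}$ is bounded by the right-hand side of \eqref{eq:phase}.

The $j$-th term of the sum in \eqref{eq:tele} contributes
\[
E_j=\E\Big[\big(1-e^{-(\mu H_j)^K}\big)\,b_j(Z_{t_j})\,e^{\ii RS_j(Z_{t_j})};\ t_j<\zeta\Big],
\]
where
\[
b_j(z)=G\I_{\{\zeta\le t_n\}}\,a(\Phi_{t_j,t_n}(z))\,e^{-Q(z)},\qquad Q(z)=\sum_{l>j}\big(\mu\,h_l(\Phi_{t_j,t_{l-1}}(z))\big)^K .
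\]
Each summand of $Q$ has the form $\eps(h/\eta)^K$ with $h$ bounded in $C^\infty_b$. Its derivative of order $\alpha$ is at most $C\eta^{-|\alpha|}\eps(1+|h/\eta|^K)$. Summing gives $|\partial^\alpha Q|\le C\eta^{-|\alpha|}(1+Q)$, whence
\begin{equation}\label{eq:b}
|\partial^\alpha b_j|\le C_\alpha\eta^{-|\alpha|}.
\end{equation}

From now on $j$ is fixed. A \emph{past} variable is a function of $Z_0$, of $t_1,\dots,t_{j-1}$ and of the path up to $t_{j-1}$. A \emph{future} variable is a function of the gaps after $t_j$ and of the path shifted by $\vartheta_{t_j}$. On $\{t_j<\zeta\}$, the random functions $S_j$ and $b_j$ are future variables.

\emph{Step 3: Linearizing one step.} The function $x^{-K}(1-e^{-x^K})$ and all its derivatives are integrable. Hence
\[
1-e^{-x^K}=x^K\int e^{\ii xy}\chi(y)\,dy
\]
with $\chi$ rapidly decreasing. We take $x=\mu H_j$. The range $|y|>1/(2\eta)$ contributes $O(\eta^\infty)\|\varphi\|$ to $E_j$. Fix $|y|\le1/(2\eta)$ and put $\rho=R+y\mu/\eps$. Since $\mu\le\eta^{-1}$, we have $\rho\in[R/2,3R/2]$.

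For $z_*,p\in\eps\mathbb Z^d$, let $\Omega_*$ be the event that $t_j<\zeta$, that $Z_{t_{j-1}}\in z_*+[0,\eps)^d$, and that $\nabla S_j(z_*)\in p+[0,\eps)^d$. The second condition concerns the past and the third the future. Both $Z_{t_{j-1}}$ and $\nabla S_j$ are bounded, so $O(\eps^{-2d})$ such events partition $\{t_j<\zeta\}$. Put
\[
B=\int_{t_{j-1}}^{t_j}p\cdot F(X_s,z_*)\,ds=O(\eps).
\]
We show in Appendix \ref{app:tame} that, on $\Omega_*$,
\begin{equation}\label{eq:exp}
H_j^Ke^{\ii y\mu H_j}\,b_j(Z_{t_j})\,e^{\ii RS_j(Z_{t_j})}=\sum_{q=0}^K\eps^{K-q}(B/\eps)^q\,e^{\ii\rho B}\,\Theta_q .
\end{equation}
Here each $\Theta_q$ equals, up to an error $O(\eta^{2K})$, a sum of boundedly many products $\xi^-I\,\xi^+$. The factors $\xi^-$ and $\xi^+$ are bounded past and future variables, and $I$ is an iterated integral \eqref{eq:I} over $[t_{j-1},t_j]$. All bounds are uniform in $R,j,y,z_*,p$.

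\emph{Step 4: Integrating by parts.} Consider one such product, and absorb the past and future conditions defining $\Omega_*$ into $\xi^-$ and $\xi^+$. By the Markov property at $t_j$, we may replace $\xi^+\I_{\{t_j<\zeta\}}$ by $u(X_{t_j})$, where $u$ is a bounded function which does not depend on the first $j$ gaps. Now apply the Markov property at $t_{j-1}$ and average over the $j$-th gap. This gives
\[
\E\big[B^qe^{\ii\rho B}\xi^-I\,\xi^+;\ t_j<\zeta\big]=\E[\xi^-\,\mathcal Tu(X_{t_{j-1}})],
\]
where $\mathcal T$ is the operator of Lemma \ref{lem:ibp} with $W=p\cdot F(\cdot,z_*)$. The right-hand side is at most
\[
Ce^{\omega(2T+2)}\|\varphi\|\,\|\mathcal Tu\|\le C\|\varphi\|\rho^{-q}.
\]
Since $\eps^{K-q}(\rho\eps)^{-q}\le C\eta^{2K}$, the expectation of \eqref{eq:exp} on $\Omega_*$ is at most $C\|\varphi\|\eta^{2K}$. Multiply by $\mu^K\le\eta^{-K}$, integrate in $y$, and sum over $z_*$, $p$ and $j$. We find
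\[
\sum_j|E_j|\le C\|\varphi\|\,\eta^{K-8d-4}.
\]
As $K$ is arbitrary, this proves \eqref{eq:phase}.
\end{proof}

\section{Density criteria and the IBP formula}\label{sec:crit}

\begin{theorem}\label{th:crit}
Assume \textbf{(H)}, and let $f:\R^d\to\R^q$ be smooth.
\begin{itemize}
\item[(i)] From almost every start, the law of $f(Z_\zeta)$ on $\{\zeta<\infty,\ \det\Gamma_f>0\}$ is absolutely continuous.
\item[(ii)] Let \eqref{eq:Z} be in space-time form. From almost every start, and for every $T>0$, the law of $Y_T$ on $\{T<\zeta,\ \det\Gamma^T_{\id}>0\}$ is absolutely continuous.
\item[(iii)] Let $X_0$ have a density in $L^2(m)$, and let $\mathcal O\subset\R^q$ be open. Suppose that, for every compact $\mathcal K\subset\mathcal O$ and every $T$,
\[
\sup_\theta\P\Big(f(Z_\zeta)\in\mathcal K,\ \Lambda_\zeta\le T,\ \sup_t|\theta\cdot\D_tf|\le\eta\Big)=O(\eta^\infty).
\]
Let $G$ be terminal and $\psi\in C_c^\infty(\R)$. Then the measure $\E[G\psi(\Lambda_\zeta);f(Z_\zeta)\in\cdot\,]$ has a $C^\infty$ density $p$ on $\mathcal O$. If $G,\psi\ge0$, then for every $u\in C_c^\infty(\mathcal O)$ and every $\alpha$,
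\begin{equation}\label{eq:IBP}
\E\big[G\psi(\Lambda_\zeta)\,\partial^\alpha u(f(Z_\zeta))\big]=\E\big[G\psi(\Lambda_\zeta)\,u(f(Z_\zeta))\,H_\alpha\big],
\end{equation}
where $H_\alpha=(-1)^{|\alpha|}(\partial^\alpha p/p)(f(Z_\zeta))$. Both integrands are integrable.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: A localized Fourier estimate.} Adjoin $J_t$, $\Upsilon_t$ and $\int_0^t\Upsilon\Upsilon^\top d\Lambda$ to $Z$. By \eqref{eq:DJ}, $\Gamma_f$ is a smooth function of the final state of the enlarged system. The enlargement does not change $\D f$.

Let $\Pi=G\psi(\Lambda_\zeta)\chi(\det\Gamma_f)$, where $\chi$ is smooth and vanishes near $0$. On $\{\Pi\ne0\}$, the matrix $\Gamma_f$ is bounded and its determinant is bounded below. Hence
\[
c\le\theta^\top\Gamma_f\theta\le C\sup_t|\theta\cdot\D_tf|^2\qquad\text{for all }\theta .
\]
For $S=\theta\cdot f$ and $R$ large, the last term of \eqref{eq:phase} therefore vanishes. Thus
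\begin{equation}\label{eq:four}
\big|\E[\Pi e^{\ii\xi\cdot f(Z_\zeta)}]\big|\le C\|\varphi\|(1+|\xi|)^{-M},\qquad\xi\in\R^q,
\end{equation}
and the law of $f(Z_\zeta)$ weighted by $\Pi$ has a bounded density. The event $\{\zeta<\infty,\det\Gamma_f>0\}$ is covered by countably many sets $\{\Pi>0\}$ with $\Pi\ge0$. By truncation, (i) holds for every law of $(X_0,Z_0)$ whose first marginal is absolutely continuous.

\emph{Step 2: Other starting laws.} Put $\kappa(x,\xi)=\E_x[\Pi e^{\ii\xi\cdot f(Z_\zeta)}]$. As \eqref{eq:four} holds for all $\varphi\ge0$, duality gives $\|\kappa(\cdot,\xi)\|\le C(1+|\xi|)^{-M}$. By Fubini's theorem, $\kappa(x,\cdot)$ is integrable for $m$-a.e.\ $x$. This proves (i) under $\P_x$ for such $x$.

Next suppose that the law of $X_\delta$ is absolutely continuous for every $\delta>0$. If the curve $\D f$ lies in no hyperplane, the same is true of $(\D_tf-\D_\delta f)_{t\ge\delta}$ for small rational $\delta$. The latter is the derivative of the system restarted at time $\delta$, to which Step 1 applies.

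\emph{Step 3: Fixed times.} Apply Steps 1 and 2 to the process killed at $\mathbf e$, with $f=\id$ and $G=\I_{\{\mathbf e<\zeta\}}$. We find that the measure
\[
e^{-t}dt\ \E\big[\psi(\Lambda_t)\chi(\det\Gamma^t_{\id});\ Y_t\in dy,\ t<\zeta\big]
\]
has a bounded density. The second factor is weakly right-continuous in $t$. It therefore has a bounded density for every $t$, and (ii) follows.

\emph{Step 4: Smoothness.} Apply \eqref{eq:phase} with $S=\theta\cdot f$ and $a=\chi\circ f$, where $\chi\in C_c^\infty(\mathcal O)$. The Fourier transform of the localized measure is rapidly decreasing, so $p$ is smooth. Formula \eqref{eq:IBP} follows by integrating by parts in $\R^q$, since $\partial^\alpha p=0$ a.e.\ on $\{p=0\}$.
\end{proof}

\begin{corol}\label{cor:scalar}
Suppose that $X$ satisfies \textbf{(H)}(i) and that $P_t(x,\cdot)\ll m$ for all $x$ and all $t>0$. Let $V$ be real, bounded and measurable. For all $x$ and $T>0$, the law of $\int_0^TV(X_s)ds$ on $\{T<\zeta\}$ under $\P_x$ has no singular continuous part. Its atoms are among the points $Tv$ with $m(V=v)>0$.
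\end{corol}

\begin{proof}
By Theorem \ref{th:crit}(ii), the law is absolutely continuous outside the event that $V(X_s)$ equals a constant for a.e.\ $s\le T$. For $s<t$, the conditional law of $X_t$ given $X_s$ is absolutely continuous. Hence, almost surely on $\{t<\zeta\}$, the equality $V(X_t)=V(X_s)$ implies $m(V=V(X_s))>0$. By Fubini's theorem, the constant is one of the countably many $v$ with $m(V=v)>0$.
\end{proof}

\begin{remark}
The sector condition cannot be dropped. Let $X$ be uniform motion on a circle, killed at an exponential time, and let $V$ be smooth and constant on no arc. Then $Z_\zeta=(\zeta,\int_0^\zeta V(X_s)ds)$ has an invertible matrix $\Gamma_{\id}$. Yet under each $\P_x$ its law is carried by a curve.
\end{remark}

\section{H\"ormander's theorem}\label{sec:hor}

We say that \emph{H\"ormander's condition} holds at $z$ if $F_0,\dots,F_k$ and their iterated brackets span $\R^d$ at $z$. In space-time form this is the usual parabolic condition for $Y$.

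\subsection{Existence of a density}
Let $\dot A=dA/d\Lambda$. A vector $v$ is a \emph{cluster value of $\dot A$ at $s$} if, for every $\delta>0$, the set $\{t\in(s,s+\delta):|\dot A_t-v|<\delta\}$ has positive $d\Lambda$-measure.

\begin{theorem}\label{th:hor}
Assume \textbf{(H)}. From almost every start, the following holds outside a null event. Let $0\le s<s+\delta<\zeta$. Suppose that H\"ormander's condition holds at $Z_s$, and that either
\begin{itemize}
\item[(a)] the cluster values of $\dot A$ at $s$ span $\R^{k+1}$, or
\item[(b)] there is no subinterval of $(s,s+\delta)$ on which $A$ stays in an affine hyperplane.
\end{itemize}
Then $\det\Gamma^T_{\id}>0$ for every finite $T\in[s+\delta,\zeta]$. Consequently $Z_\zeta$ has a density on the event that $\zeta<\infty$ and such $s,\delta$ exist. In space-time form, $Y_T$ has a density on the event that $T<\zeta$ and such $s,\delta$ exist with $s+\delta\le T$.
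\end{theorem}

Condition (a) covers switching systems in which every mode is used in each right neighbourhood of some time. An example is switching by the sign of a Brownian motion, after it has hit zero. Condition (b) gives the following statement, which involves no regularity of $V$.

\begin{corol}\label{cor:hor}
In the bounded case, suppose that $P_t(x,\cdot)\ll m$ for all $x$ and all $t>0$, and that $m(\theta\cdot V=0)=0$ for all $\theta$. Let \eqref{eq:Z} be in space-time form and satisfy H\"ormander's condition at $z_0$. Then, for all $x$ and $T>0$, the law of $Y_T$ on $\{T<\zeta\}$ under $\P_x$ is absolutely continuous.
\end{corol}

\begin{proof}
Let $0<s_0<\dots<s_k$. By successive conditioning, $V(X_{s_0}),\dots,V(X_{s_k})$ are a.s.\ linearly independent on $\{s_k<\zeta\}$. By Fubini's theorem, (b) holds with $s=0$.
\end{proof}

To prove Theorem \ref{th:hor} we introduce the random vector fields
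\[
W^v_t=\Phi_{0,t}^*\Big(\sum_iv_iF_i\Big)\quad(v\in\R^{k+1}),\qquad W_t=W_t^{\dot A_t},\qquad W[\psi]=\int\psi(t)W_t\,d\Lambda_t .
\]
They satisfy $dW^v_t=[W_t,W^v_t]\,d\Lambda_t$. Let $j^n$ denote the $n$-jet at $z_0$. For an open interval $I\subset(0,\zeta)$ put
\[
U^n(I)=\{j^nW[\psi]:\psi\in C_c^\infty(I)\}.
\]
This is the smallest subspace containing $j^nW_t$ for $d\Lambda$-a.e.\ $t\in I$. Truncation of jets maps $U^{n+1}(I)$ onto $U^n(I)$. The bracket of two $(n+1)$-jets is a well defined $n$-jet.

\begin{lem}\label{lem:br}
From almost every start, the following holds almost surely, for all $n$ and all rational intervals $I_1<I_2<I_3$ with $\sup I_3<\zeta$. If $U^n(I_3)\subset U^n(I_1)$, then
\[
[U^{n+1}(I_2),U^{n+1}(I_3)]\subset U^n(I_1).
\]
\end{lem}

\begin{proof}
The statement concerns the path on bounded intervals. By an independent exponential killing, we may assume that $\zeta<\infty$. We use test functions from fixed countable dense families.

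Adjoin to $Z$ the time, the $(n+1)$-jet of $\Phi_{0,t}$ at $z_0$, and the partial integrals of finitely many $j^nW[\psi]$. Let $\Psi$ be a smooth scalar function of the final state. By Theorem \ref{th:crit}(i), the law of $\Psi$ on $\{\D\Psi\not\equiv0\}$ has no atom. Hence
\begin{equation}\label{eq:loc}
\D\Psi\equiv0\quad\text{a.s. on }\{\Psi=0\}.
\end{equation}

We compute the density of $r\mapsto\D_r\,j^nW[\psi]$ with respect to $d\Lambda_r$. It vanishes for $r$ after the support of $\psi$. Let $r$ lie before the support, and move the state at time $r$ by an amount $h$ along the enlarged vector field with coefficients $\dot A_r$. This adds $h\dot A^0_r$ to the time coordinate and replaces $\Phi_{0,r}$ by $\Phi_{0,r}\circ e^{hW_r}$. So each later $W_t$ becomes $(e^{hW_r})^*W_t$. The density at $r$ is therefore
\[
j^n[W_r,W[\psi]]+\dot A^0_r\,j^nW[\psi'] .
\]

Choose $\psi_1,\dots,\psi_l$ supported in $I_1$ such that the $e_i=j^nW[\psi_i]$ form a basis of $U^n(I_1)$. Let $\psi$ be supported in $I_3$. There are only countably many choices, so we may apply \eqref{eq:loc} to the coordinates of $e_1\wedge\dots\wedge e_l\wedge j^nW[\psi]$. This wedge product vanishes by hypothesis. We obtain, for a.e.\ $r\in I_2$,
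\[
e_1\wedge\dots\wedge e_l\wedge\big(j^n[W_r,W[\psi]]+\dot A^0_r\,j^nW[\psi']\big)=0 .
\]
Since $j^nW[\psi']\in U^n(I_3)\subset U^n(I_1)$, it follows that $j^n[W_r,W[\psi]]\in U^n(I_1)$. The jets $j^{n+1}W_r$ span $U^{n+1}(I_2)$, and the jets $j^{n+1}W[\psi]$ span $U^{n+1}(I_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hor}]
By \eqref{eq:DJ}, it suffices to show that $U^0((s,s+\delta))=\R^d$. After decreasing $\delta$, brackets of length at most some $r$ span $\R^d$ at $Z_t$ for all $t\in[s,s+\delta]$. We shall find $t$ in this interval and spaces $U^0,\dots,U^r$, compatible with truncation, such that
\begin{equation}\label{eq:want}
U^0\subset U^0((s,s+\delta)),\qquad[U^{n+1},U^{n+1}]\subset U^n\ \ (n<r),\qquad j^rW^v_t\in U^r\ \text{ for all }v .
\end{equation}
Pull-back commutes with brackets. So \eqref{eq:want} shows that $U^0$ contains $J_t^{-1}H(Z_t)$ for every bracket $H$ of length at most $r$, and hence $U^0=\R^d$.

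\emph{Case (a).} The space $U^n((s,s+h))$ is constant for small $h$; call it $U^n$. Each $U^n((s,s+h))$ equals $U^n(I)$ for some rational interval $I$ with closure in $(s,s+h)$, because the dimension is finite. We can therefore choose successively $I_3>I_2>I_1$ with $U^{n+1}(I_i)=U^{n+1}$. Lemma \ref{lem:br} then gives $[U^{n+1},U^{n+1}]\subset U^n$.

If $v$ is a cluster value, there are times $t_l\downarrow s$ with $\dot A_{t_l}\to v$ and $j^rW_{t_l}\in U^r$. By continuity, $j^rW_s^v\in U^r$. The cluster values span $\R^{k+1}$, so \eqref{eq:want} holds with $t=s$.

\emph{Case (b).} Let $n_0=r+k+2$. Choose $I_0\subset(s,s+\delta)$ minimizing $\dim U^{n_0}(I_0)$. Then, for $n\le n_0$, the space $U^n=U^n(I)$ is the same for all subintervals $I$ of $I_0$. Lemma \ref{lem:br} gives $[U^{n+1},U^{n+1}]\subset U^n$ for $n<n_0$.

Consider the linear maps $M^n_t:v\mapsto j^nW^v_t \bmod U^n$. They are continuous in $t$. After shrinking $I_0$, each has constant rank on $I_0$. Their kernels are subspaces of $\R^{k+1}$ which decrease with $n$. So there is $n$ with $r\le n<n_0$ and $\ker M^n_t=\ker M^{n+1}_t$ for all $t\in I_0$.

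The derivative $\dot M^n_t=dM^n_t/d\Lambda_t$ is the map $v\mapsto j^n[W_t,W^v_t]\bmod U^n$. For a.e.\ $t$ we have $j^{n+1}W_t\in U^{n+1}$, so $\dot M^n_t$ vanishes on $\ker M_t^{n+1}=\ker M^n_t$. As the rank is constant, $|\dot M^n_tv|\le C|M^n_tv|$ on compact subintervals. By Gronwall's lemma, $\ker M^n_t$ does not depend on $t$. This kernel contains $\dot A_t$ for a.e.\ $t\in I_0$, so by (b) it is all of $\R^{k+1}$. Hence \eqref{eq:want} holds for any $t\in I_0$.
\end{proof}

\subsection{Smoothness of the density}
We now need a quantitative condition on the noise.

\subsection*{Assumption (ND)}
The process $X$ is $m$-symmetric, and we are in the bounded case. There are $\kappa\ge1$ and $c>0$ such that, for all small $\delta$, all $\theta$ and $m$-a.e.\ $x$,
\[
\P_x\Big(\delta<\zeta,\ \sup_{t\le\delta}|\theta\cdot A_t|\le\delta^\kappa\Big)\le1-c .
\]

\begin{remark}
The estimate in (ND) holds if, for some $\alpha,b>0$, all $\theta$, and all $t,r\le1$,
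\[
P_t(x,\cdot)\le Ct^{-b}m,\qquad m(|\theta\cdot V|\le r)\le Cr^\alpha,\qquad\E_m\big[|V(X_t)-V(X_0)|;\,t<\zeta\big]\le Ct^\alpha .
\]
The second condition is the usual one in velocity averaging, and the third allows $V$ to be discontinuous. To see the claim, put $h=\delta^L$ and $r=h^{\alpha/2}$, and take $\kappa$ so large that $2\delta^\kappa\le hr$. On the event in (ND), either $|\theta\cdot V(X_{\delta/2})|\le2r$, or the mean of $|V(X_{\delta/2+t})-V(X_{\delta/2})|$ over $t\in[0,h]$ is at least $r$. This has probability at most $C\delta^{-b}(r^\alpha+h^\alpha/r)$, which is small when $L$ is large.
\end{remark}

\begin{theorem}\label{th:smooth}
Assume \textbf{(H)} and \textbf{(ND)}. Let \eqref{eq:Z} be in space-time form and satisfy H\"ormander's condition at $z_0$. Suppose that $X_t$ has a density in $L^2(m)$ for every $t>0$. Then, for every terminal $G$, the measure $\E[G;(\zeta,Y_\zeta)\in\cdot\,]$ has a $C^\infty$ density on $(0,\infty)\times\R^{d-1}$. Moreover, for every bounded measurable $g$,
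\[
\E[g(X_t);\,Y_t\in dy]=p_g(t,y)\,dy,\qquad p_g\in C^\infty((0,\infty)\times\R^{d-1}).
\]
\end{theorem}

The proof follows the classical iteration of Norris \cite{Nor}. It uses the following substitute for his lemma, proved in Appendix \ref{app:nor}. No semimartingale is involved.

\begin{lem}\label{lem:nor}
Assume \textbf{(H)} and \textbf{(ND)}, and let $X_0$ have density $\varphi\in L^2(m)$. Fix $t_0>0$, a bounded set $\mathcal B\subset\R^d$ and $g\in C_b^\infty(\R^d,\R^{k+1})$. Put $q=12(\kappa+1)$. For small $\eta$, the event that $t_0<\zeta$ and that some $z\in\mathcal B$ satisfies
\[
\sup_{t\le t_0}\Big|\int_0^tg(\Phi_{0,s}(z))\cdot dA_s\Big|\le\eta^q,\qquad\sup_{t\le t_0}|g(\Phi_{0,t}(z))|\ge\eta
\]
has probability at most $C\|\varphi\|e^{-c/\eta}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $a\in C_c^\infty((0,\infty)\times\R^{d-1})$. Choose $t_0>0$ such that $a$ vanishes when $t\le3t_0$. We also take $t_0$ so small that $Z_{t_0}$ lies in a compact set on which brackets of length at most some $r$ span $\R^d$. Restart the system at time $t_0$ and apply \eqref{eq:phase} with $S(z)=\theta\cdot z$. Since $\Lambda_t\le Ct$, we can choose $\psi$ so that $\psi(\Lambda_\zeta)=1$ whenever $a(Z_\zeta)\neq0$.

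Put $p_s=D\Phi_{s,\zeta}(Z_s)^\top\theta$. Then $dp=-\sum_iDF_i(Z)^\top p\,dA^i$, so $(Z,p)$ solves an enlarged system. For every smooth vector field $H$,
\begin{equation}\label{eq:pH}
d\big(p\cdot H(Z)\big)=\sum_ip\cdot[F_i,H](Z)\,dA^i .
\end{equation}
On the event in the last term of \eqref{eq:phase}, intersected with $\{\Pi\neq0\}$, we have $\zeta>t_0$, $c\le|p_0|\le C$, and
\[
\sup_{t\le t_0}\Big|\sum_i\int_0^tp_s\cdot F_i(Z_s)\,dA^i_s\Big|\le R^{-1/7}.
\]
Lemma \ref{lem:nor} covers all initial points at once, so it applies to $(Z,p)$ although $p_0$ anticipates. Outside an event of probability $O(R^{-\infty})$, it gives $\sup_{t\le t_0}|p_t\cdot F_i(Z_t)|\le R^{-1/(7q)}$ for all $i$.

By \eqref{eq:pH}, a bound $\eta'$ on $p\cdot H(Z)$ is a bound $2\eta'$ on the integral of $(p\cdot[F_i,H](Z))_i$ against $dA$. The lemma then gives the bound $(2\eta')^{1/q}$ on each $p\cdot[F_i,H](Z)$. After $r$ iterations, $|p_0\cdot H(Z_0)|\le CR^{-c}$ for all brackets $H$ of length at most $r$. For large $R$ this contradicts $|p_0|\ge c$.

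The last term of \eqref{eq:phase} is therefore $O(R^{-\infty})$, uniformly in $\theta$. This proves the first assertion. The second follows from \eqref{eq:fixed}, because killing at $\mathbf e$ preserves (ND).
\end{proof}

\section{Exit, occupation and local times of elliptic diffusions}\label{sec:ell}

Let $X$ be the diffusion on $\R^N$ with generator $\frac12\operatorname{div}(\mathsf a\nabla)+b\cdot\nabla$. We assume that $\mathsf a$ is symmetric, bounded, measurable and uniformly elliptic, and that $b$ is bounded and measurable. This includes every It\^o equation with bounded, Lipschitz, uniformly elliptic diffusion matrix and bounded drift. We use Aronson's bounds \cite{Aro,Str}: for $t\le1$,
\begin{equation}\label{eq:aro}
ct^{-N/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-N/2}e^{-c|x-y|^2/t}.
\end{equation}
They imply $\P_x(\sup_{s\le t}|X_s-x|>r)\le Ce^{-cr^2/t}$.

Let $D$ be any open set and $\tau$ the exit time from $D$. Let $B_0,\dots,B_k$ be a Borel partition of $\R^N$, with occupation times $O^i_t=\int_0^t\I_{B_i}(X_s)ds$.

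Let $\Sigma_1,\dots,\Sigma_l$ be disjoint compact sets. We assume that $\Sigma_j$ carries a measure $\mu_j$ with $\mu_j(B(x,r))\asymp r^{\alpha_j}$ for $x\in\Sigma_j$ and $r\le1$, where $N-2<\alpha_j<N$. Compact Lipschitz hypersurfaces are examples. The local time $L^j$ is the continuous additive functional with $\E_x[L^j_t]=\int_0^t\!\int p_s(x,y)\mu_j(dy)ds$; see \cite[Ch.~IV and VI]{BG}. It increases only when $X\in\Sigma_j$. Put $\gamma_j=1-(N-\alpha_j)/2\in(0,1)$. From \eqref{eq:aro} and Kac's moment formula, for $t\le1$,
\begin{equation}\label{eq:L}
\sup_x\E_x[(L^j_t)^n]\le n!\,(Ct^{\gamma_j})^n,\qquad\inf_{x\in\Sigma_j}\E_x[L^j_t]\ge ct^{\gamma_j}.
\end{equation}
Finally, put $\Xi=(O^0,\dots,O^k,L^1,\dots,L^l)$. Since $\tau=\sum_iO^i_\tau$, the vector $\Xi_\tau$ determines the exit time.

\begin{definition}
An open set $B$ satisfies the \emph{corkscrew condition} if there is $c>0$ such that, for all $y\in\overline B$ and $r\le1$, the set $B\cap B(y,r)$ contains a ball of radius $cr$.
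\end{definition}

\begin{theorem}\label{th:ell}
Let $x\in D$, and work under $\P_x$.
\begin{itemize}
\item[(i)] The law of $\Xi_\tau$ on $\{\tau<\infty\}$ is absolutely continuous on $(0,\infty)^{k+l+1}$. For each $T>0$, the law of $(O^1_T,\dots,O^k_T,L^1_T,\dots,L^l_T)$ on $\{T<\tau\}$ is absolutely continuous on
\[
\{(o,\ell)\in(0,\infty)^{k+l}:\ o_1+\dots+o_k<T\}.
\]
\item[(ii)] Suppose that $B_1,\dots,B_k$ satisfy the corkscrew condition; $B_0$ is unrestricted. Then both densities are $C^\infty$, the second jointly with $T$. This remains true when the two laws are weighted by $g(X_\tau)$ and $g(X_T)$ respectively, with $g$ bounded and measurable. In particular, if $g\ge0$, then for each $\alpha$ there is a weight $H_\alpha$ such that, for all $u\in C_c^\infty((0,\infty)^{k+l+1})$,
\[
\E_x[g(X_\tau)\,\partial^\alpha u(\Xi_\tau);\,\tau<\infty]=\E_x[g(X_\tau)\,u(\Xi_\tau)H_\alpha;\,\tau<\infty].
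\]
\end{itemize}
\end{theorem}

For instance, the time spent in a cone by a multidimensional Brownian motion, considered by Bingham and Doney \cite{BD}, has a $C^\infty$ density on $(0,T)$ whenever the cone is Lipschitz. The proof of (ii) uses the next lemma, proved in Appendix \ref{app:sb}.

\begin{lem}\label{lem:sb}
Under the hypothesis of Theorem \ref{th:ell}(ii), for all $0<c_0<T$,
\[
\sup_{y,\theta}\P_y\Big(\text{for some }t,\ \ \Xi_t\in[c_0,T]^{k+l+1}\text{ and }\sup_{s\le t}|\theta\cdot\Xi_s|\le\eta\Big)=O(\eta^\infty).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:ell}]
\emph{Step 1: Checking \textbf{(H)}.} Take $E=D$, $\zeta=\tau$ and $m(dy)=e^{-2|y|}dy$. On $L^2(D,dy)$, the killed semigroup is associated with the form
\[
\mathcal E(u,v)=\int\big(\tfrac12\mathsf a\nabla u\cdot\nabla\bar v-(b\cdot\nabla u)\bar v\big)dy,\qquad u,v\in H^1_0(D).
\]
We use Davies' method \cite{Dav}. For $\phi$ bounded and $1$-Lipschitz, $e^\phi P_te^{-\phi}$ is associated with $\mathcal E(e^{-\phi}u,e^\phi v)$. This form differs from the principal part of $\mathcal E$ by lower order terms with uniformly bounded coefficients. Hence $\|e^\phi P_ze^{-\phi}\|_{L^2(dy)\to L^2(dy)}\le e^{\omega|z|}$ on a sector, with $\omega$ and the sector independent of $\phi$. Take $\phi=-\min(|y|,n)$ and let $n\to\infty$. Since $L^2(dy)$ is dense in $L^2(m)$, we obtain (H)(i).

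Condition (H)(ii) follows from \eqref{eq:aro} and \eqref{eq:L}. The vector $\Xi$ is an invertible linear image of $A=(t,O^1,\dots,O^k,L^1,\dots,L^l)$. So $Z=\Xi$ solves \eqref{eq:Z} with constant vector fields, and $\D_t\,\id=\Xi_t$ for $t\le\tau$.

\emph{Step 2: Absolute continuity.} The sets $\Sigma_j$ are Lebesgue null and disjoint. Hence the measures $dO^0,\dots,dL^l$ are a.s.\ mutually singular. If all of them are nonzero and $\theta\cdot\Xi\equiv0$, every coordinate of $\theta$ must vanish, which is impossible. Thus $\Gamma_{\id}$ is invertible when all coordinates of $\Xi_\tau$ are positive. The same holds at time $T$. Now apply Theorem \ref{th:crit}(i) and (ii).

\emph{Step 3: Smoothness.} Let $a$ be smooth and supported in $[2c_0,T]^{k+l+1}$. We restart the process at time $\delta=1/R$, which is smaller than $\tau$ when $a(\Xi_\tau)\ne0$ and $R$ is large. By \eqref{eq:L}, all coordinates of $\Xi_\delta$ are at most $c_0$, outside an event of probability $O(R^{-\infty})$. By \eqref{eq:aro}, the density of $X_\delta$ satisfies $\|\varphi\|\le CR^{N/4}$.

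Apply \eqref{eq:phase} with $S(z)=\theta\cdot z$ and, assuming as we may that $|g|\le1$, with $G=g(X_\tau)$. Since $\Lambda_\tau$ is bounded when $a(\Xi_\tau)\neq0$, the factor $\psi$ can be omitted. Lemma \ref{lem:sb} with $\eta=R^{-1/7}$ bounds the last term. We obtain
\[
\E_x\big[g(X_\tau)\,a(\Xi_\tau)\,e^{\ii R\theta\cdot\Xi_\tau};\,\tau<\infty\big]=O(R^{-\infty}),
\]
uniformly in $\theta$. This gives the smoothness of the density, and the IBP formula follows as in \eqref{eq:IBP}. For fixed times, repeat the argument with lifetime $\tau\wedge\mathbf e$ and use \eqref{eq:fixed}.
\end{proof}

For general open sets, part (i) cannot be improved even to an $L^p$ bound.

\begin{prop}
There is an open set $B\subset\R$ with the following property. For every $T>0$, let $O_T$ be the time spent in $B$ up to time $T$ by a Brownian motion $X$ started at $0$. Then the density of $O_T$ is not in $L^p$ near $T/2$, for any $p>1$.
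\end{prop}

\begin{proof}
For $n\ge1$, cut $\{2^{-n-1}\le|y|\le2^{-n}\}$ into intervals of length $\ell_n=2^{-8^n}$. Let $B$ be the union of their open left halves. Define $u$ by $u''=2\I_B-1$ and $u(0)=u'(0)=0$. Then $|u|,|u'|\le\ell_n$ on $[-2^{-n},2^{-n}]$. Let $\sigma_n$ be the exit time from this interval. It\^o's formula gives
\[
O_t-t/2=u(X_t)-\int_0^tu'(X_s)\,dX_s .
\]
Hence $\P(\sigma_n>T,\ |O_T-T/2|>\ell_n^{1/2})\le C\ell_n$. On the other hand, $\P(\sigma_n>T)\ge ce^{-CT4^n}=\ell_n^{o(1)}$. Therefore $\P(|O_T-T/2|\le\ell_n^{1/2})\ge\ell_n^{o(1)}$. An $L^p$ density would bound this probability by $C\ell_n^{(1-1/p)/2}$.
\end{proof}

\section{Concluding remarks}

For equations driven by additive functionals, the criteria of Bouleau--Hirsch \cite{BoH} and Malliavin and the theorem of H\"ormander do not require any differentiable structure on the noise. Reversibility and a non-degeneracy condition on the path are enough.

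The method has three limitations. The running maximum and Stratonovich integrals against $X$ are invariant under time changes, so our derivative does not see them. The dynamics of $X$ is not allowed to depend on $Z$. Finally, the weights $H_\alpha$ are obtained from Fourier estimates. Unlike those of \cite{FKL}, they do not come with a simulation method.

\section{Appendix}

\subsection{Proof of the expansion \eqref{eq:exp}}\label{app:tame}
We work on $\Omega_*$, and all bounds are uniform in $R,j,y,z_*,p$. Call a process $(\Theta_t)_{t_{j-1}\le t\le t_j}$ \emph{tame} if, for every $M$, it equals a sum of at most $C_M$ products $\xi^-I_t\,\xi^+$, up to an error bounded by $C_M\eta^M$. Here $\xi^-$ and $\xi^+$ are past and future variables bounded by $C_M$. The factor $I_t$ is an iterated integral \eqref{eq:I} over $[t_{j-1},t]$, of length at most $C_M$, with deterministic integrands. Tame processes are bounded, and have the following properties.
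\begin{itemize}
\item[(1)] Sums and products of tame processes are tame, by the shuffle formula for iterated integrals.
\item[(2)] If $\Theta$ is tame, so is $\eps^{-1}\int_{t_{j-1}}^t\Theta_sV_i(X_s)ds$.
\item[(3)] Let $g$ be a smooth random function depending only on the future. Suppose that $|\partial^\alpha g|\le C_\alpha\min(1,\eta^{|\alpha|-2})$ on bounded sets. If $\Theta$ is a real tame vector, then $g(\Theta)$ is tame. This follows from (1) and Taylor's formula at $0$.
\end{itemize}

Put $U_t=(Z_t-z_*)/\eps$ and $U^-=U_{t_{j-1}}$. Then $U^-$ is a bounded past variable, and
\[
U_t=U^-+\eps^{-1}\sum_i\int_{t_{j-1}}^tF_i(z_*+\eps U_s)V_i(X_s)\,ds .
\]
The Picard iterates of this equation are tame by (2) and (3). The $n$-th iterate is within $O(\eps^n)$ of $U$, so $U$ is tame.

Below, $\Theta$ denotes the value at $t_j$ of a tame process, which may change at each occurrence. Apply (3) to $u\mapsto\eps^{-1}(F_i(z_*+\eps u)-F_i(z_*))$, and then (2). This gives
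\[
\eps\,p\cdot(U_{t_j}-U^-)=B+\eps^2\Theta .
\]
Since $|\nabla S_j(z_*)-p|\le C\eps$, property (3) also applies to
\[
u\mapsto\eps^{-2}\big(S_j(z_*+\eps u)-S_j(z_*)-\eps\,p\cdot u\big).
\]
Consequently,
\begin{align*}
S_j(Z_{t_{j-1}})&=S_j(z_*)+\eps\,p\cdot U^-+\eps^2\Theta,\\
S_j(Z_{t_j})&=S_j(z_*)+\eps\,p\cdot U^-+B+\eps^2\Theta .
\end{align*}
Subtracting, we get $H_j=B/\eps+\eps\Theta$.

By \eqref{eq:b}, the derivatives of $u\mapsto b_j(z_*+\eps u)$ are $O(\eta^{3|\alpha|})$. So $b_j(Z_{t_j})$ is tame. Since $R\eps^2=\eta^2$ and $|y\mu\eps|\le\eta^2$, the factors $e^{\ii R\eps^2\Theta}$ and $e^{\ii y\mu\eps\Theta}$ are tame by (3). Finally, $e^{\ii RS_j(z_*)}$ is a future variable and $e^{\ii R\eps p\cdot U^-}$ is a past variable, both of modulus one. Therefore
\[
e^{\ii y\mu H_j}\,b_j(Z_{t_j})\,e^{\ii RS_j(Z_{t_j})}=e^{\ii\rho B}\,\Theta .
\]
The binomial expansion of $H_j^K=(B/\eps+\eps\Theta)^K$ now yields \eqref{eq:exp}, with each $\Theta_q$ tame.\qed

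\subsection{Reduction of Proposition \ref{prop:phase} to the normalized case}\label{app:red}

\emph{Step 1: The bounded case.} Let $\bar V=\sum_iV_i\ge1$. Let $\check X$ be $X$ run with the clock $\Lambda=\int\bar V(X_s)ds$, and put $\check m=\bar Vm$. The process $\check X$ is Markov with lifetime $\Lambda_\zeta$. By the Feynman--Kac formula, for $\lambda>\omega$ its resolvent is
\[
u\mapsto\E_\cdot\int_0^\infty e^{-\lambda\Lambda_t}(\bar Vu)(X_t)\,dt=(\lambda\bar V-\LL)^{-1}\bar Vu=(\lambda-\bar V^{-1}\LL)^{-1}u .
\]
We have $\langle\bar V^{-1}\LL u,u\rangle_{L^2(\check m)}=\langle\LL u,u\rangle$ and $\|u\|\le\|u\|_{L^2(\check m)}$. So $\bar V^{-1}\LL$ satisfies \eqref{eq:sector} on $L^2(\check m)$ with the same $\omega$ and $\beta$. It therefore generates a holomorphic semigroup, which is that of $\check X$ by uniqueness of Laplace transforms.

In the new clock, $A$ is normalized, with densities $V_i/\bar V$. The variables $\Pi$, $Z_\zeta$ and $\sup_t|\D_tS|$ are unchanged, and $G$ is still terminal. The initial density becomes $\varphi/\bar V$, whose norm in $L^2(\check m)$ is at most $\|\varphi\|$. Hence \eqref{eq:phase} holds, with a constant which depends on $V$ only through an upper bound for $\int\bar V\,dm$.

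\emph{Step 2: General functionals.} For $i\ge1$ put
\[
V^h_i(x)=h^{-1}\E_x[A^i_h],\qquad A^{i,h}_t=\int_0^tV_i^h(X_s)ds,\qquad e(h)=\sup_x\E_x[A^i_h].
\]
By (H)(ii), each $V^h_i$ is bounded, and $\int V_i^h\,dm$ remains bounded as $h\downarrow0$. Moreover,
\[
\E_x[A_t^{i,h}]=h^{-1}\int_t^{t+h}\E_x[A^i_s]\,ds-h^{-1}\int_0^h\E_x[A^i_s]\,ds .
\]
So $\Delta=A^{i,h}-A^i$ satisfies $|\E_x[\Delta_t]|\le e(h)$ for all $x$ and $t$. By additivity and the Markov property,
\[
\E_x[\Delta_t^2]=2\,\E_x\int_0^t\E_{X_s}[\Delta_{t-s}]\,d\Delta_s\le2e(h)\,\E_x[A_t^{i,h}+A^i_t]\longrightarrow0 .
\]
The processes are monotone and the limit is continuous. Hence, along a sequence, $A^{i,h}\to A^i$ uniformly on bounded intervals, almost surely.

On $\{\zeta<\infty\}$, the corresponding flows and the integrals \eqref{eq:D} then converge uniformly. The weights $\Pi$ are uniformly bounded, and the event in \eqref{eq:phase} is defined by a closed condition. So \eqref{eq:phase} passes to the limit by Fatou's lemma.\qed

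\subsection{Proof of Lemma \ref{lem:nor}}\label{app:nor}
Put $\delta=\eta^2$, $r=\delta^{\kappa+1}$ and $\eps=r^3$, so that $\eta^q=\eps^2$. In this proof we write $\Phi=\Phi_{0,\eps}$.

\emph{Step 1: A frozen direction.} Fix $C_0>0$. On $L^2(m)$ define
\[
K_\theta u(x)=\E_x\big[u(X_\eps);\ |\theta\cdot A_\eps|\le C_0\eps r/\eta\big].
\]
This operator is self-adjoint. Indeed, $\exp(\eps(\LL+\ii\lambda\,\theta\cdot V))$ equals its transpose for every real $\lambda$. So, under $\P_m$ and on $\{\eps<\zeta\}$, the triples $(X_0,X_\eps,\theta\cdot A_\eps)$ and $(X_\eps,X_0,\theta\cdot A_\eps)$ have the same law.

Let $n=\lceil\delta/\eps\rceil$. If the constraint in $K_\theta$ holds on $n$ consecutive steps, then
\[
\sup_{t\le\delta}|\theta\cdot A_t|\le2C_0\delta r/\eta+C\eps\le\delta^\kappa
\]
for small $\eta$. Thus $K_\theta^n1\le1-c$ by (ND). Schur's test gives $\|K_\theta\|^n=\|K_\theta^n\|\le1-c$. Therefore
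\begin{equation}\label{eq:K}
\|K_\theta\|\le e^{-c\eps/\delta}.
\end{equation}

\emph{Step 2: A moving direction.} On $L^2(m\otimes dz)$ define
\[
\mathcal Ku(x,z)=\I_{\{|g(z)|\ge\eta/3\}}\,\E_x\big[u(X_\eps,\Phi(z));\ |g(z)\cdot A_\eps|\le\eps r\big].
\]
We use the IMS localization; see \cite{Sim}. Take smooth $\chi_a\ge0$ on $\R^d$, with supports of diameter at most $Cr$, such that
\[
\sum_a\chi_a^2=1,\qquad\sum_a|\chi_a(z)-\chi_a(z')|^2\le C|z-z'|^2/r^2 .
\]
As $|\Phi(z)-z|\le C\eps$, we have $\sum_a\chi_a(z)\chi_a(\Phi(z))\ge1-C\eps^2/r^2\ge1-C\eps$. Hence, for $u,v\ge0$,
\[
\langle v,\mathcal Ku\rangle\le e^{C\eps}\sum_a\langle\chi_av,\mathcal K(\chi_au)\rangle .
\]

For each nonzero term, choose $z_a$ in the support of $\chi_a$ with $|g(z_a)|\ge\eta/3$, and put $\theta_a=g(z_a)/|g(z_a)|$. For $z$ in that support, the constraint $|g(z)\cdot A_\eps|\le\eps r$ implies $|\theta_a\cdot A_\eps|\le C_0\eps r/\eta$, with a fixed $C_0$. Let $u_a(x)=\|\chi_au(x,\cdot)\|_{L^2(dz)}$, and define $v_a$ likewise. For each path of $X$, apply the Cauchy--Schwarz inequality in $z$ and use $\det D\Phi\ge e^{-C\eps}$. This gives
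\[
\langle\chi_av,\mathcal K(\chi_au)\rangle\le e^{C\eps}\langle v_a,K_{\theta_a}u_a\rangle .
\]
Since $\sum_a\|u_a\|^2$ is the squared norm of $u$, and likewise for $v$, \eqref{eq:K} yields
\[
\|\mathcal K\|\le e^{C\eps-c\eps/\delta}\le e^{-c'\eps/\delta}
\]
for small $\eta$.

\emph{Step 3: Conclusion.} Suppose that the event of the lemma occurs for some $z$, and write $z_t=\Phi_{0,t}(z)$. The function $t\mapsto g(z_t)$ is Lipschitz. Put $\ell=\lfloor c\eta/\eps\rfloor$ with $c$ small. Then there are $\ell$ consecutive steps $[j\eps,(j+1)\eps]\subset[0,t_0]$, $j_0\le j<j_0+\ell$, on which $|g(z_t)|\ge\eta/2$. On each of them,
\[
|g(z_{j\eps})\cdot(A_{(j+1)\eps}-A_{j\eps})|\le2\eta^q+C\eps^2\le C\eps^2 .
\]

A trajectory started at time $j_0\eps$ within distance $\eps$ of $z_{j_0\eps}$ stays within $C\eps$ of $z_t$. It therefore satisfies both constraints of $\mathcal K$ on all $\ell$ steps, and it remains in a fixed ball $\mathcal B'$. The set of such starting points has volume at least $c\eps^d$. For given $j_0$, the probability of the event is thus at most
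\[
C\eps^{-d}\int_{\mathcal B'}\E\big[(\mathcal K^\ell\I_{E\times\mathcal B'})(X_{j_0\eps},z')\big]dz'\le C\eps^{-d}\|\varphi\|\,\|\mathcal K\|^\ell\le C\eps^{-d}\|\varphi\|e^{-c/\eta}.
\]
There are at most $t_0/\eps$ values of $j_0$, and $\eps$ is a power of $\eta$. Summing over $j_0$ and decreasing $c$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:sb}}\label{app:sb}

\emph{Step 1: Repeated trials.} Let $\Xi^*$ be one coordinate of $\Xi$. Let $\Sigma$ be the closed set $\overline{B_i}$ or $\Sigma_j$ on which it increases. Let $v$ be a vector, let $\eta'>0$, and let $h$ be small. Suppose that, from every point of $\Sigma$, the oscillation of $v\cdot\Xi$ on $[0,h]$ exceeds $2\eta'$ with probability at least $c_1>0$. We claim that
\begin{equation}\label{eq:trial}
\P_y\Big(\text{for some }t,\ \ \Xi^*_t\ge c_0\text{ and }\sup_{s\le t}|v\cdot\Xi_s|\le\eta'\Big)=O(h^\infty),
\end{equation}
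uniformly in $y$, $v$ and $\eta'$.

Let $\sigma_1$ be the entrance time in $\Sigma$, and let $\sigma_{n+1}$ be the first time in $\Sigma$ from $\sigma_n+h$ on. Then $\Xi^*$ increases only in the windows $[\sigma_n,\sigma_n+h]$. Put $\gamma=\min(1,\gamma_1,\dots,\gamma_l)$ and $n_0=\lfloor h^{-\gamma/4}\rfloor$. By \eqref{eq:L}, outside an event of probability $O(h^\infty)$, each of the first $n_0$ windows adds at most $h^{\gamma/2}$ to $\Xi^*$. Together they add less than $c_0$. Hence $\Xi_t^*\ge c_0$ forces $\sigma_{n_0}+h\le t$.

On the event in \eqref{eq:trial}, the oscillation of $v\cdot\Xi$ is then at most $2\eta'$ in all $n_0$ windows. By the strong Markov property, this has probability at most $(1-c_1)^{n_0}$. This proves the claim.

\smallskip
Now write $\theta=(\theta',\theta'')$, where $\theta'$ multiplies the occupation times and $\theta''$ the local times. Fix $\varsigma\in(0,1)$ with $\varsigma+\gamma_j<1$ for all $j$.

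\emph{Step 2: Some $|\theta''_j|\ge\eta^\varsigma$.} Take $h=\eta$, and start from a point of $\Sigma_j$. By \eqref{eq:L} and the Paley--Zygmund inequality, $L^j_h\ge ch^{\gamma_j}$ with probability bounded below. The probability of reaching one of the other sets $\Sigma_{j'}$ before time $h$ tends to zero. So, with probability bounded below,
\[
|\theta\cdot\Xi_h|\ge c\eta^{\varsigma+\gamma_j}-\eta>2\eta .
\]
Apply \eqref{eq:trial} with $\Xi^*=L^j$, $v=\theta$ and $\eta'=\eta$.

\emph{Step 3: All $|\theta''_j|<\eta^\varsigma$.} On the event of the lemma, $\sup_{s\le t}|\theta'\cdot O_s|\le\eta':=C\eta^\varsigma$. Moreover $|\theta'|\ge1/2$ and $c_0\le O^i_t\le T$ for all $i$. If $|\theta'_1|,\dots,|\theta'_k|$ are all below a small constant $c_2$, then $|\theta'\cdot O_t|\ge c_0/4-kc_2T>\eta'$, and the event is empty. We may therefore assume that $|\theta'_i|\ge c_2$ for some $i\ge1$.

Take $h=\sqrt{\eta'}$, and start from $y\in\overline{B_i}$. The corkscrew condition gives a ball $B(y',c\sqrt h)\subset B_i\cap B(y,\sqrt h)$. By \eqref{eq:aro}, with probability bounded below, $X_{h/2}\in B(y',c\sqrt h/2)$ and $X$ then stays in $B(y',c\sqrt h)$ for a time $c_3h$, where $c_3\le1/2$ is a small constant. In that case $\theta'\cdot O$ oscillates by at least $c_2c_3h>2\eta'$ on $[0,h]$. Apply \eqref{eq:trial} with $\Xi^*=O^i$ and $v=(\theta',0)$.

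\smallskip
In both cases $h$ is comparable to a fixed positive power of $\eta$, and the lemma follows.\qed

\end{document}
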